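# Zeros and exponential profiles from a mediant inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jalowy, Kabluchko and Marynych proved that, for polynomials with nonpositive zeros, convergence of the zero distribution corresponds to the existence of an exponential profile for the coefficients. We give a short elementary proof of their full theorem. The key point is that the inversion formula linking the Cauchy transform to ratios of consecutive coefficients already holds for each single polynomial, with error at most $1/n$. This is a form of Darroch's rule, which we prove in a few lines by induction on the degree. The limit theorem then follows by monotonicity.

## 1. The theorem

Let $P_n(x)=\sum_{k=0}^n a_{k:n}x^k$ be nonzero real polynomials whose zeros all lie in $(-\infty,0]$, at least for large $n$. Let $d_n\le n$ be the degree of $P_n$ and $r_n$ its order of vanishing at $0$. The zero distribution $\mu_n$ gives mass $1/n$ to each zero, counted with multiplicity, and the remaining mass $1-d_n/n$ to $-\infty$. Convergence of measures means weak convergence on the compact space $[-\infty,0]$. We put $\log 0=-\infty$.

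For a probability measure $\mu$ on $[-\infty,0]$ and $t>0$, define

$$
G(t)=\int_{(-\infty,0]}\frac{\mu(dz)}{t-z},\qquad \Phi(t)=tG(t),\qquad \Psi(t)=\int_{(-\infty,0]}\log\frac{t-z}{1-z}\,\mu(dz).
$$

Put $\underline m=\mu(\{0\})$, $\overline m=1-\mu(\{-\infty\})$, $I=(\underline m,\overline m)$, and

$$
g_\mu(\alpha)=\inf_{u\in\mathbb R}\bigl(\Psi(e^u)-\alpha u\bigr).
$$

Thus $-g_\mu$ is the Legendre transform of $u\mapsto\Psi(e^u)$.

**Theorem** (Jalowy, Kabluchko and Marynych [JKM, Theorems 2.2 and 2.4]).

**(A) Shape of the profile.** Suppose $I\ne\varnothing$. Then $\Phi$ determines $\mu$ and is a strictly increasing continuous bijection from $(0,\infty)$ onto $I$. On $I$, the function $g_\mu$ is infinitely differentiable, has maximum $0$, and satisfies

$$
e^{-g_\mu'}=\Phi^{-1},
$$

where $\Phi^{-1}$ is the inverse function. In particular, $g_\mu'(\underline m+)=+\infty$ and $g_\mu'(\overline m-)=-\infty$. Both $g_\mu(\alpha)$ and $g_\mu(\alpha)+\alpha\log\alpha$ are strictly concave on $I$.

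**(B) Zeros give the profile.** Suppose $\mu_n\to\mu$, where $\underline m=\overline m$ is allowed, and fix $\varepsilon>0$. Uniformly for $(\underline m+\varepsilon)n\le k\le(\overline m-\varepsilon)n$,

$$
\frac1n\log\frac{a_{k:n}}{P_n(1)}-g_\mu\Bigl(\frac kn\Bigr)\to0,
\qquad
\frac{a_{k+1:n}}{a_{k:n}}-e^{g_\mu'(k/n)}\to0. \tag{1}
$$

Uniformly for $0\le k\le(\underline m-\varepsilon)n$ and for $(\overline m+\varepsilon)n\le k\le n$,

$$
\frac1n\log\frac{a_{k:n}}{P_n(1)}\to-\infty. \tag{2}
$$

Finally,

$$
\frac{a_{k+1:n}}{a_{k:n}}\to
\begin{cases}
\infty&\text{uniformly for } r_n\le k\le(\underline m-\varepsilon)n,\\
0&\text{uniformly for } (\overline m+\varepsilon)n\le k<d_n.
\end{cases} \tag{3}
$$

**(C) The profile gives the zeros.** Suppose the coefficients are nonnegative and have an *exponential profile*. This means that there are a nonempty open interval $J\subseteq(0,1)$ and a function $g:J\to\mathbb R$ such that

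$$
\frac1n\log a_{\lfloor\alpha n\rfloor:n}\to
\begin{cases}
g(\alpha),&\alpha\in J,\\
-\infty,&\alpha\in[0,1]\setminus\overline J.
\end{cases} \tag{4}
$$

Then $\mu_n$ converges to a probability measure $\mu$ with $I=J$. Moreover, $M_g:=\sup_J g$ is finite,

$$
\frac1n\log P_n(1)\to M_g,\qquad\text{and}\qquad g=M_g+g_\mu\ \text{ on }J.
$$

Hence $g$ has the smoothness and concavity properties in (A), and $\mu$ is determined by the fact that $t\mapsto tG(t)$ is the inverse of $e^{-g'}$.

Theorem 2.4 of [JKM] is (A) together with (B), and Theorem 2.2 is (A) together with (C).

## 2. Earlier proofs and what is new

The only earlier proof of the full statement that I know is in [JKM, §5]. It reads the coefficients as the law of a sum of Bernoulli variables, tilts that law, estimates the variance, and applies Bender's local limit theorem. The case $\underline m=\overline m$ needs a separate argument, and part (C) uses two theorems on epi-convergence. The recent sequel [JM] refines this method to study fluctuations.

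Several parts of the theorem have other proofs.

- Van Assche, Fano and Ortolani [VFO] proved (1) under hypotheses that force $I=(0,1)$. Their argument, summarized in [VA], first shows that the interpolated logarithms of the coefficients converge to a concave function. It identifies that function by comparing a polynomial with its largest term, and obtains the ratios from its derivative.
- Eremenko [E] combines the same comparison with Legendre duality, for general analytic functions. For nonpositive zeros this gives the formula for the profile.
- Arizmendi, Fujie, Perales and Ueda [AFPU] proved that convergence of the zeros is equivalent to convergence of the ratios when $d_n=n$ and $\overline m=1$. They use finite free cumulants, repeated differentiation, and bounds on the zeros of Jacobi polynomials.

**What is new here is the proof.** We locate the ratios first, for a fixed polynomial, and read off everything else from them. This removes the local limit theorem, the variance estimates, the epi-convergence and the separate degenerate case of [JKM]. Unlike the convexity proofs, it requires no convergence theory for concave functions or their derivatives, and no Legendre duality theorem. Beyond calculus and dominated convergence, we use only two textbook facts about probability measures on a compact interval: they form a weakly compact set, and they are determined by their moments.

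The finite inequalities we use are classical, and we prove them in full. In the lemma below, monotonicity of the ratios is a weak form of Newton's inequalities. Inequality (5) is a form of Darroch's rule that the mode of a Bernoulli sum lies within $1$ of its mean [D]; see also Samuels [S], and Pitman [P] for its use on coefficient ratios. Inequality (6) is the largest-term comparison used in [VFO] and [E].

Section 5 shows that the proof also gives a stronger form of (C).

## 3. A single polynomial

**Lemma.** Let $P(x)=\sum_{k=r}^d a_kx^k$, with $a_r,a_d>0$, have all its zeros in $(-\infty,0]$. Then the ratios $\rho_k=a_k/a_{k+1}$, for $r\le k<d$, are positive and nondecreasing in $k$. They satisfy

$$
k\le\frac{\rho_kP'(\rho_k)}{P(\rho_k)}\le k+1 \tag{5}
$$

and

$$
a_k\rho_k^k\le P(\rho_k)\le(d+1)\,a_k\rho_k^k. \tag{6}
$$

*Proof.* Dividing $P$ by $a_dx^r$ lowers both the index $k$ and the function $tP'(t)/P(t)$ by $r$. So we may assume $P=\prod_{j=1}^d(x+\lambda_j)$ with all $\lambda_j>0$. Then $a_0,\dots,a_d$ are positive. We use induction on $d$, the case $d=0$ being empty.

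For each $j$, write $P/(x+\lambda_j)=\sum_k b_{j,k}x^k$, so that $a_k=b_{j,k-1}+\lambda_jb_{j,k}$. Put $s_{j,k}=b_{j,k-1}/b_{j,k}$. By the induction hypothesis,

$$
0=s_{j,0}\le s_{j,1}\le\dots\le s_{j,d}=\infty.
$$

The mediant $(A+C)/(B+D)$ lies between $A/B$ and $C/D$. Therefore

$$
s_{j,k}\ \le\ \rho_k=\frac{b_{j,k-1}+\lambda_jb_{j,k}}{b_{j,k}+\lambda_jb_{j,k+1}}\ \le\ s_{j,k+1}
\qquad(0\le k<d). \tag{7}
$$

In particular, the $\rho_k$ are nondecreasing.

Now use the product rule $xP'=\sum_j xP/(x+\lambda_j)$ in two ways. Evaluate it at $t>0$ and divide by $P(t)$, or take the coefficient of $x^k$ and divide by $a_k$. With the convention $\infty/(\infty+\lambda_j)=1$, this gives

$$
\frac{tP'(t)}{P(t)}=\sum_{j=1}^d\frac{t}{t+\lambda_j},
\qquad\qquad
k=\sum_{j=1}^d\frac{s_{j,k}}{s_{j,k}+\lambda_j}\quad(0\le k\le d).
$$

Applying the increasing function $t\mapsto t/(t+\lambda_j)$ to (7) and summing over $j$ yields (5).

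Finally, the quotient of the consecutive terms $a_{i+1}\rho_k^{i+1}$ and $a_i\rho_k^i$ is $\rho_k/\rho_i$. It is at least $1$ for $i<k$ and at most $1$ for $i\ge k$. So $a_k\rho_k^k$ is a largest term of $P(\rho_k)$, which gives (6). ∎

## 4. Proof of the theorem

### Part (A)

Put $p=1/(1-z)$, which maps $[-\infty,0]$ homeomorphically onto $[0,1]$. For every $\mu$,

$$
\Psi(t)=\int\log(1-p+pt)\,d\mu,
\qquad
\Phi(t)=t\Psi'(t)=\int\frac{pt}{1-p+pt}\,d\mu. \tag{8}
$$

The integrands are smooth on $[0,1]\times(0,\infty)$, so we may differentiate under the integral any number of times. Since $G^{(j)}(1)=(-1)^jj!\int p^{j+1}d\mu$, the function $\Phi$ determines all moments of $p$, and hence $\mu$.

The integrand of $\Phi$ equals $0$ if $p=0$ and $1$ if $p=1$. For $0<p<1$ it increases in $t$ from $0$ to $1$, with positive derivative. Hence, for every $\mu$,

$$
\underline m=\Phi(0+)\le\Phi(t)\le\Phi(\infty)=\overline m. \tag{9}
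$$

Suppose $I\neq\varnothing$, so that $\mu$ charges $\{0<p<1\}$. Then $\Phi'>0$ and $G'<0$, and $\theta=\Phi^{-1}$ is a smooth increasing bijection from $I$ onto $(0,\infty)$.

For $\alpha\in I$, the function $u\mapsto\Psi(e^u)-\alpha u$ has derivative $\Phi(e^u)-\alpha$, so it is minimal at $e^u=\theta(\alpha)$. Writing $\theta=\theta(\alpha)$, we get

$$
g_\mu(\alpha)=\Psi(\theta)-\alpha\log\theta,
\qquad
g_\mu'(\alpha)=\bigl(\Phi(\theta)-\alpha\bigr)\frac{\theta'}{\theta}-\log\theta=-\log\theta. \tag{10}
$$

This proves smoothness, the inversion formula and the endpoint limits. The derivatives $g_\mu'=-\log\theta$ and $(g_\mu+\alpha\log\alpha)'=1+\log G(\theta)$ are strictly decreasing, which proves both concavity claims. Taking $u=0$ shows $g_\mu\le0$, with equality at $\alpha=\Phi(1)$. ∎

### Part (B)

Normalize so that $P_n(1)=1$, and write $a_k=a_{k:n}$ and $\rho_k=a_k/a_{k+1}$. The functions (8) attached to $\mu_n$ are

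$$
\Psi_n(t)=\frac1n\log P_n(t),
\qquad
\Phi_n(t)=\frac{tP_n'(t)}{nP_n(t)}\in\Bigl[\frac{r_n}n,\frac{d_n}n\Bigr].
$$

They are nondecreasing. They converge pointwise to $\Psi$ and $\Phi$, because the integrands in (8) are continuous in $p$. For $r_n\le k<d_n$, the lemma says that

$$
\frac kn\le\Phi_n(\rho_k)\le\frac{k+1}n,
\qquad
\Bigl|\frac1n\log a_k-\Psi_n(\rho_k)+\frac kn\log\rho_k\Bigr|\le\frac{\log(n+1)}n. \tag{11}
$$

If one of the uniform limits (1)–(3) failed, it would fail by a fixed margin along a sequence of pairs $(n,k)$ in the stated range, with $n\to\infty$ and $k/n$ tending to some $\alpha$. Since $g_\mu$ and $g_\mu'$ are continuous on $I$, it suffices to compute the limits along such sequences.

*Proof of (1).* Here $\alpha\in I$. Fix $0<s<\theta(\alpha)<t$. Then $\Phi(s)<\alpha<\Phi(t)$, so eventually

$$
\Phi_n(s)<\frac kn<\frac{k+1}n<\Phi_n(t).
$$

Hence $r_n<k<d_n$, and (11) gives $s<\rho_k<t$. It follows that $\Psi_n(s)\le\Psi_n(\rho_k)\le\Psi_n(t)$. As $s$ and $t$ can be arbitrarily close to $\theta(\alpha)$, we obtain

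$$
\rho_k\to\theta(\alpha),\qquad \Psi_n(\rho_k)\to\Psi(\theta(\alpha)).
$$

By (10) and (11), $1/\rho_k\to e^{g_\mu'(\alpha)}$ and $\frac1n\log a_k\to g_\mu(\alpha)$.

*Proof of (2).* Here $\alpha\notin[\underline m,\overline m]$. The inequality $a_ke^{ku}\le P_n(e^u)$ gives

$$
\limsup\frac1n\log a_k\le\Psi(e^u)-\alpha u\qquad\text{for all }u\in\mathbb R.
$$

By (9), the derivative $\Phi(e^u)-\alpha$ of the right side has constant sign and is bounded away from $0$. So the infimum over $u$ is $-\infty$.

*Proof of (3).* Fix any $t>0$. If $\alpha<\underline m$ and $k\ge r_n$, then by (9) we eventually have $(k+1)/n<\Phi_n(t)$. Hence $k<d_n$, and (11) gives $\rho_k<t$. Thus $\rho_k\to0$.

If $\alpha>\overline m$ and $k<d_n$, then eventually $k/n>\Phi_n(t)$. Hence $k>r_n$, and (11) gives $\rho_k>t$. Thus $\rho_k\to\infty$. ∎

This proof applies unchanged when $n$ runs through a subsequence.

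### Part (C)

Let $\mu$ be any subsequential limit of $(\mu_n)$. In Steps 1–3 we work along the corresponding subsequence.

*Step 1: $J\subseteq I$.* Take $\alpha<\beta$ in $J$. By (4), eventually $r_n\le\lfloor\alpha n\rfloor<\lfloor\beta n\rfloor\le d_n$, and

$$
\frac1n\sum_{k=\lfloor\alpha n\rfloor}^{\lfloor\beta n\rfloor-1}\log\frac{a_{k+1:n}}{a_{k:n}}\to g(\beta)-g(\alpha)\in\mathbb R.
$$

By (3), the left side would tend to $+\infty$ if $\beta<\underline m$, and to $-\infty$ if $\alpha>\overline m$. Since $J$ is open, it follows that $J\subseteq I$. In particular, $I\ne\varnothing$.

*Step 2: the normalization.* For $\alpha\in J$, comparing (1) with (4) gives

$$
\frac1n\log P_n(1)\to g(\alpha)-g_\mu(\alpha).
$$

The left side does not involve $\alpha$. So it has a finite limit $c$, and $g=c+g_\mu$ on $J$.

*Step 3: $J=I$ and $c=M_g$.* By (1) and Step 2, $\frac1n\log a_{\lfloor\alpha n\rfloor:n}$ has a finite limit for every $\alpha\in I$. So (4) forces $I\subseteq\overline J$, and hence $I=J$. Since $\max_I g_\mu=0$, we get $c=M_g$.

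*Step 4: the whole sequence.* By (A), $\Phi$ is the inverse of $e^{-g'}$, and $\Phi$ determines $\mu$. So all subsequential limits coincide. By compactness, the whole sequence $\mu_n$ converges, and Steps 1–3 apply to it. ∎

## 5. A profile on any interval suffices

The second line of (4) serves only to identify the endpoints of $I$.

**Corollary.** Let the $P_n$ be as in Section 1, with nonnegative coefficients. Suppose only that $\frac1n\log a_{\lfloor\alpha n\rfloor:n}$ has a finite limit $g(\alpha)$ for each $\alpha$ in some nonempty open interval $J\subseteq(0,1)$. Then $\mu_n$ converges to a measure $\mu$ with $J\subseteq I$, and $\frac1n\log P_n(1)$ has a finite limit $c$. Moreover, $(P_n)$ has the exponential profile $c+g_\mu$ on all of $I$.

*Proof.* Steps 1 and 2 use only this hypothesis. So, for every subsequential limit $\mu$, we have $\Phi(e^{-g'(\alpha)})=\alpha$ on $J$, and $g'$ is continuous and strictly decreasing there. This prescribes $\Phi$ on a nonempty open interval that does not depend on the subsequence.

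The Cauchy transform $G$ is analytic on $(0,\infty)$, so $\Phi$ is determined everywhere, and so is $\mu$. By compactness, $\mu_n\to\mu$. Step 2, together with (1) and (2), gives the remaining claims. ∎
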